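# Optimal low-pass filters for localized states in Gaussian random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-pass filters locate the band-tail states of disordered media without diagonalizing the Hamiltonian. Gebhard *et al.* proposed the Halperin-Lax (HL) filter as the best choice, based on a variational argument and simulations in one dimension. We prove an exact form of this optimality and then construct a filter that does better. The results are asymptotic in the sample size. They cover white noise in one dimension and short-range Gaussian disorder in one, two, and three dimensions. Among all linear low-pass filters, the HL filter maximizes the probability that the deepest well of the filtered potential hosts the ground state. We give the maximum $p_*$ explicitly. It is smaller than one, with $0.73<p_*<0.88$ for white noise, whereas the probability tends to zero for a Lorentzian filter. A quadratic filter bank with the same single length scale removes this limit. With probability tending to one, it gives the positions, order, and energies of any fixed number of lowest states, with energy errors small compared to the level spacing.

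## I. Introduction

At low temperatures, the carriers of a disordered semiconductor occupy a few states far down in the band tail. Modeling a given sample requires knowing where these states lie and which of them is lowest. Since diagonalization is expensive, this information is often read off from a smooth effective potential.

One such potential comes from localization landscape theory (LLT) [1]. Comtet and Texier showed that it misses the band tail of some solvable models [2]. Skipetrov improved it by inverse iteration, which requires a linear solve on the whole sample at each order [3].

A cheaper route is to convolve the potential with a fixed kernel [4,5]. Halperin and Lax used the squared wave function of the optimal well for this purpose [6]. They later included the averaged second-order energy shift [7], and Zittartz and Langer integrated over the Gaussian fluctuations around that well [8]. These classical works concern the average density of states.

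Gebhard, Nenashev, Meerholz, and Baranovskii applied the idea to individual states [9]. They identified the linearized LLT with a Lorentzian filter and proposed a global HL filter as the optimal one. Their simulations in one dimension show good agreement with the exact states. It remained open whether this filter is optimal for individual states, whether its errors vanish deep in the tail, and what happens in higher dimensions.

For white noise in one dimension, the extreme levels are well understood. McKean found the law of the lowest level [10], and Dumaz and Labbé proved Poisson statistics and the limiting shapes of the states and wells [11]. Kim, Kim, and Yi obtained sharp tail asymptotics [12]. On lattices, Astrauskas [13] and Cannizzaro, Labbé, and van Zuijlen [14] showed that the extreme state need not sit at the extreme value of the *unfiltered* potential. The latter work, which uses a decorated Poisson process, is the closest to ours. None of Refs. [10–14] optimizes over filters.

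Here we derive the joint law of the filter outputs and the exact levels, and solve the optimization problem. At leading order the HL filter is the matched filter of signal detection [15]. That observation does not decide optimality, because the order of the levels is fixed by the next term.

Section II defines the model and the filters, and Sec. III describes the deep wells. Section IV determines the best linear filter, and Sec. V constructs the quadratic filter bank. Section VI concludes. Four appendices contain the technical proofs.

## II. Band-tail states in Gaussian disorder

We first introduce the Hamiltonian and its optimal well. We then specify the competing filters and the criterion for comparing them.

### A. Model

#### 1. Hamiltonian

We choose a reference energy $-\hbar^2\kappa^2/2m$ in the band tail. Its modulus is the unit of energy, and $1/\kappa$ is the unit of length. On $\Omega=(0,L)^d$ with Dirichlet boundary conditions,

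$$H=-\nabla^2+V,\qquad V=-\varepsilon\,\varrho*\xi .\tag{1}$$

Here $\xi$ is white noise on $\mathbb R^d$, so $\xi(h)=\int h\xi$ is a centered Gaussian variable with variance $\|h\|^2=\int h^2$. In terms of the disorder length $\ell_{\rm wp}$ of Ref. [9], $\varepsilon^2=(\kappa\ell_{\rm wp})^{d-4}$. We treat two cases.

- **(W)** White noise: $d=1$ and $\varrho=\delta$, with $H$ defined by its quadratic form [16].
- **(S)** Short-range disorder: $d\le3$ and $\varrho(x)=a^{-d}\varrho_1(x/a)$. The function $\varrho_1\ge0$ is smooth, even, and compactly supported, with unit integral. The length $a$ is fixed and smaller than a constant $a_0(d,\varrho_1)>0$.

The levels are $E_1\le E_2\le\dots$, with normalized real eigenfunctions $\Psi_j$.

#### 2. Optimal well

Let $(\cdot,\cdot)_+$ be the scalar product of the Sobolev space $H^1$, with $\|w\|_+^2=\|\nabla w\|^2+\|w\|^2$. Define

$$\sigma=\max_{\|w\|_+=1}\|\varrho*w^2\| .\tag{2}$$

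Appendix A shows that the maximizer $\varphi>0$ is unique up to sign and translation. We set

$$f=\frac{\varrho*\varphi^2}{\sigma},\quad n=\|\varphi\|^2,\quad \psi_0=\frac{\varphi}{\sqrt n},\quad u=\frac1{\sigma\varepsilon},\quad \Delta=\frac1{nu^2}.\tag{3}$$

The Euler-Lagrange equation of (2) is the HL equation

$$(H_*+1)\varphi=0,\qquad H_*=-\nabla^2-\sigma^{-1}\varrho*f .$$

Thus the noise configuration $\xi=uf$ binds the state $\psi_0$ at energy $-1$. The energy $\Delta$ will turn out to be the scale of the level spacing.

#### 3. Fluctuation modes

Define $A$ on $H^1$ and $D:H^1\to L^2$ by $(w,Aw)_+=\langle f,\varrho*w^2\rangle$ and $Dw=\varrho*(\varphi w)$. Then $A\varphi=\sigma\varphi$. The second-order response of the well is described by

$$K=\sigma^{-1}D(\sigma-A)^{-1}D^*,\tag{4}$$

where the inverse acts on the $H^1$-complement of $\varphi$ and vanishes on $\varphi$.

By Appendix A, $K$ has finite trace, annihilates $f$, and has eigenvalue $1/2$ on the translation modes $\partial_if$. Its other nonzero eigenvalues obey

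$$\tfrac12>\mu_1\ge\mu_2\ge\dots>0 .$$

Their orthonormal eigenfunctions lie in the range of $D$, so they have the form $e_j=\varrho*\Gamma_j$.

#### 4. Sample size

Let $\Lambda_{ij}=\langle\partial_if,\partial_jf\rangle$. We take $u\to\infty$ with

$$L^d\,(2\pi)^{-(d+1)/2}(\det\Lambda)^{1/2}\,u^{d-1}e^{-u^2/2}=1 .\tag{5}$$

This places the lowest levels of the sample near $-1$. In case (W) it is the thermodynamic limit at fixed disorder, with $\kappa$ determined by the sample length. In case (S) it is a weak-disorder limit at fixed binding energy.

We use the maximum norm for distances and set $R=u^4$. The abbreviation w.h.p. means "with probability tending to one". The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability. The constants $c,C>0$ do not depend on $u$.

### B. Linear filters

A kernel $\Gamma$, which may depend on $u$, produces the landscape

$$(\Gamma\star V)(x)=\int\Gamma(x'-x)V(x')\,dx' .$$

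Its minima are the maxima of

$$Y(x)=\xi\big(\gamma(\cdot-x)\big),\qquad \gamma=\varrho*\Gamma/\|\varrho*\Gamma\| .\tag{6}$$

We call $\Gamma$ a *low-pass filter* if $\gamma$ is supported in $|x|\le R$ and stays bounded in $H^s$ for some fixed $s\in(1,2)$. Lorentz, Gauss, and HL kernels qualify after a smooth cutoff, provided their widths stay bounded away from zero.

For the HL filter, we cut $\varphi$ off smoothly between $R/4$ and $R/2$ and normalize it again in $H^1$. This gives $\varphi_R$, $\sigma_R$, and $f_R=\varrho*\varphi_R^2/\sigma_R$, which differ from the uncut quantities by $O(e^{-cR})$. We put

$$X(x)=\xi\big(f_R(\cdot-x)\big),\qquad y(x)=u\,[X(x)-u].$$

The HL landscape $W(x)$ is the variational energy of $\varphi_R(\cdot-x)$. Up to exponentially small cutoff errors,

$$W=\|\nabla\psi_0\|^2+\psi_0^2\star V=-1-\Delta\,y .\tag{7}$$

We say that a point *finds* a state if more than half of the state's weight lies within distance $R/2$ of it. The *success probability* $P(\Gamma)$ is the probability that a deepest point of $\Gamma\star V$ in $\overline\Omega$ finds $\Psi_1$.

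## III. Statistics of deep wells

The local minima of $W$ are the local maxima of $X$. We call them *wells*. At a well $x$ we write

$$\xi(\cdot+x)=t f_R+\eta,\qquad t=u+y/u,$$

where $\eta$ is orthogonal to $f_R$ and $\nabla f_R$. We attach to the well the marks

$$g_j=\xi\big(e_j(\cdot-x)\big),\qquad Q=\sum_{j\ge1}\mu_jg_j^2 .\tag{8}$$

The following statement is proved in Appendices B–D.

**Proposition.**

(i) *Fix $k$. The wells with $y\ge-k$, together with their marks, converge in law to a Poisson process with intensity $e^{-y}dy$ and independent standard Gaussian marks $g_j$. W.h.p. these wells are more than $9R$ apart and more than $20R$ from the boundary, and the maximum of $X$ on $\overline\Omega$ is attained at a well.*

(ii) *One may add a mark $\eta(h)$, where $h=h_u$ is a unit vector supported in $|x|\le3R$ and orthogonal to $f_R$ and $\nabla f_R$. If $\langle h,e_j\rangle\to\alpha_j$ for every $j$, this mark converges to $\sum_{j\ge0}\alpha_jg_j$. Here $g_0$ is a further independent standard Gaussian, and $\sum_{j\ge0}\alpha_j^2=1$.*

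(iii) *Consider an event whose probability tends to zero when $\eta$ is white noise projected off $f_R$ and $\nabla f_R$. W.h.p. it occurs at no well with $y\ge-k$.*

(iv) *The probability that some well has $y<-k'$ and $y+Q\ge-k$ tends to zero as first $u\to\infty$ and then $k'\to\infty$.*

(v) *Number the wells $x_1,x_2,\dots$ by decreasing $y+Q$. For every fixed $j$ and a suitable sign of $\Psi_j$,*

$$E_j=-1-\Delta\,[\,y(x_j)+Q(x_j)+o_P(1)\,],\qquad \|\Psi_j-\psi_0(\cdot-x_j)\|=o_P(1).\tag{9}$$

Thus the HL landscape orders the wells by $y$, whereas the Hamiltonian orders them by $y+Q$. Both terms fluctuate on the scale of unity, however large the sample is.

## IV. Optimal linear filter

We now ask how well any linear filter can imitate the order $y+Q$.

### A. Result

Define the overlap with the HL filter,

$$\rho=\max_z\,\langle\gamma(\cdot-z),f_R\rangle\in[0,1].$$

The kernel is called *centered* if the maximum is attained at $z=0$. Let $Q,Q'$ be independent copies of $\sum_j\mu_jg_j^2$ with standard Gaussian $g_j$, and let $\mathbb E'$ average over $Q'$. Put

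$$p_*=\mathbb E\left[\frac{1}{\mathbb E'\max\big(e^{Q'-Q},1\big)}\right].\tag{10}$$

Since $Q'$ is unbounded and $\mathbb E\,e^{Q'}<\infty$, we have $0<p_*<1$.

**Theorem 1.** *In cases (W) and (S), the following holds for every sequence of low-pass filters.*

(a) *$\limsup P(\Gamma)\le p_*$, and $P(\Gamma)\to p_*$ for the HL filter.*

(b) *If $u^2(1-\rho^2)\to\infty$, then $P(\Gamma)\to0$.*

(c) *Let the kernel be centered, with $\rho\to\rho_\infty<1$, and tile $\Omega$ by cubes of side $R$. Consider the cubes on which $\Gamma\star V$ falls below all its values at points that find $\Psi_1$. Their number is $L^{d(1-\rho_\infty^2)+o_P(1)}$.*

### B. Derivation

It suffices to argue along subsequences. A shift by at most $2R$ centers the kernel, whose support then lies in $|x|\le3R$. W.h.p., success requires that the maximum of the centered field $Y$ within $3R$ of $x_1$ is at least as large as $Y$ anywhere farther than $2R$ from the boundary.

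Near a well,

$$Y(x+z)=t\,r_\gamma(z)+\eta\big(\gamma(\cdot-z)\big),\qquad r_\gamma(z)=\langle\gamma(\cdot-z),f_R\rangle\le r_\gamma(0)=\rho .\tag{11}$$

By part (iii) of the Proposition and the Gaussian bounds of Appendix B, the last term is $O_P(\sqrt{\ln R})$, uniformly for $|z|\le3R$.

#### 1. Mismatched filters

Suppose $\rho\to\rho_\infty<1$. By Eq. (11), the maximum of $Y$ near $x_1$ is $\rho_\infty u+o_P(u)$.

For fixed $0<\beta<1$, the field $Y$ exceeds $\beta u$ on a given cube with probability $e^{-\beta^2u^2/2+o(u^2)}$. The lower bound comes from the center of the cube, and the upper bound from Eq. (B1). There are $e^{u^2/2+o(u^2)}$ cubes, and values of $Y$ more than $6R$ apart are independent.

Markov's inequality and the law of large numbers for binomial variables therefore give $e^{(1-\beta^2)u^2/2+o_P(u^2)}$ such cubes. Taking $\beta$ close to $\rho_\infty$ proves (c), and shows that $P(\Gamma)\to0$ in this case.

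#### 2. Nearly matched filters

Suppose $\rho\to1$, and write

$$\gamma=\rho f_R+(b/u)\,h,\qquad b=u\sqrt{1-\rho^2},\qquad\|h\|=1 .$$

The vector $h$ is orthogonal to $f_R$, and also to $\nabla f_R$ because the kernel is centered. At a well,

$$Y(x)=\rho u+u^{-1}[\rho y+b\,\eta(h)].\tag{12}$$

We claim that moving away from the well gains only $o_P(1/u)$.

First, $r_\gamma$ approaches the autocorrelation of $f$ uniformly, together with its first two derivatives. Hence $r_\gamma(z)\le\rho-c\min(|z|^2,1)$, and by Eq. (11) only $|z|\le1$ matters.

Second, interpolation gives $\gamma-f_R\to0$ in $H^{s'}$ for $1<s'<s$. The gradient of the field $\eta((\gamma-f_R)(\cdot-z))$ therefore has variance $o(1)$, and its increments have standard deviation $o(1)|z-z'|^{s'-1}$. By Dudley's bound, this gradient is $o_P(1)$ uniformly on $|z|\le1$.

Third, the smooth field $\eta(f_R(\cdot-z))$ has zero gradient at $z=0$. Together these facts give

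$$Y(x+z)-Y(x)\le-[cu-O_P(1)]\,|z|^2+o_P(1)\,|z|\le o_P(1/u),$$

as claimed.

Consequently, for every fixed $k$, success requires that $x_1$ maximizes $\rho y+b\,\eta(h)$ among the wells with $y\ge-k$, up to an error $o_P(1)$. We pass to a subsequence on which $b$ and all $\langle h,e_j\rangle$ converge.

If $b\to\infty$, the ground-state well must carry the largest mark $\eta(h)$. In the limit process these marks are independent Gaussians, and their number diverges with $k$. Hence $P(\Gamma)\to0$, which completes the proof of (b).

If $b$ has a finite limit, set $\lambda_j=\alpha_j\lim b$. Letting $k\to\infty$, we obtain $\limsup P(\Gamma)\le p(\lambda)$. Here $p(\lambda)$ is the probability that the same Poisson point maximizes both $y+Q(g)$ and $y+\lambda\cdot g$.

Given a point $(y,g)$, the mean number of points that beat it in at least one score is $e^{-y}\mathcal D$, where

$$\mathcal D(g,\lambda)=\mathbb E'\max\big(e^{Q(g')-Q(g)},\,e^{\lambda\cdot(g'-g)}\big).$$

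The Mecke formula for Poisson processes then gives

$$p(\lambda)=\mathbb E\int dy\,e^{-y}\exp(-e^{-y}\mathcal D)=\mathbb E\,\frac1{\mathcal D(g,\lambda)} .\tag{13}$$

Expressions of this type are known as collision probabilities of Poisson couplings [17].

The HL filter selects the well with the largest $y$. By the Proposition, its success probability converges to $p(0)=p_*$.

#### 3. Optimization

It remains to prove $p(\lambda)\le p(0)$. We first keep finitely many modes. Set $\mu_0=0$ and $J={\rm diag}(1-2\mu_j)>0$.

Substitute $g'=g+v$ in Eq. (13), and move the Gaussian density of $g$ into the denominator. This gives

$$p(\lambda)=\int\frac{dg}{I(g,\lambda)},\qquad I(g,\lambda)=\int dv\,\max\Big(e^{-v\cdot Jg-\frac12v\cdot Jv},\;e^{-v\cdot(g-\lambda)-\frac12v\cdot v}\Big).\tag{14}$$

For fixed $v$, both exponents are affine in $(g,\lambda)$, so the integrand of $I$ is log-convex. By Hölder's inequality, $I$ is log-convex as well. Thus $1/I$ is jointly log-concave in $(g,\lambda)$.

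Prékopa's theorem [18] states that integrating a log-concave function over some of its variables preserves log-concavity. Hence $p(\lambda)$ is log-concave. The substitution $(g,v)\to(-g,-v)$ shows that it is also even. Therefore

$$p(0)\ge\sqrt{p(\lambda)\,p(-\lambda)}=p(\lambda).\tag{15}$$

As the number of modes grows, $e^{Q(g')}$ and $e^{\lambda\cdot g'}$ converge in $L^1$, so $\mathcal D$ converges almost surely. Moreover, $1/\mathcal D$ is dominated by the integrable variable $e^{Q(g)}$. Inequality (15) thus survives the limit, and Theorem 1 is proved.

## V. Quadratic filter bank

The quantity $Q$ is even in the fluctuations $g$, and Theorem 1 shows that no linear filter compensates for it. We therefore add it explicitly.

### A. Concept

We locate the minima of the HL landscape and correct their depths according to

$$W^{(N)}(x)=W(x)-\frac{\sigma^2}{n}\sum_{j=1}^N\mu_j\,[(\Gamma_j\star V)(x)]^2 .\tag{16}$$

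This requires $N+1$ convolutions. The kernels are computed once and do not depend on the realization. Let

$$s_N^2=\sum_{j>N}\left(\frac{\mu_j}{1-\mu_j}\right)^2 .$$

**Theorem 2.** *The following holds in cases (W) and (S).*

(a) *Number the minima $x_j$ of $W$ by increasing $W^{(\infty)}$. For every fixed $j$ and a suitable sign of $\Psi_j$,*

$$E_j=W^{(\infty)}(x_j)+o_P(\Delta),\qquad\|\Psi_j-\psi_0(\cdot-x_j)\|=o_P(1).$$

(b) *For every fixed real $z$, the number of levels below $-1-z\Delta$ w.h.p. equals the number of minima with $W^{(\infty)}<-1-z\Delta$.*

(c) *For fixed $N$, the probability that the minimum with the lowest $W^{(N)}$ finds $\Psi_1$ converges to a limit $p_N$. If $s_N<1$, then*

$$p_N\ge\sqrt{\frac{1-s_N}{1+s_N}}\ge1-s_N .\tag{17}$$

*In particular, $p_N\to1$ as $N\to\infty$.*

### B. Derivation

We have $\Gamma_j\star V=-\varepsilon g_j$ and $\sigma^2\varepsilon^2/n=\Delta$. Hence, up to cutoff errors,

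$$W^{(N)}=-1-\Delta\Big(y+\sum_{j\le N}\mu_jg_j^2\Big).$$

Part (a) is now Eq. (9). The limiting values $y+Q$ form a Poisson process with intensity $\mathbb E[e^Q]\,e^{-z}dz$. Almost surely, finitely many of them exceed a given $z$ and none equals it. This proves (b).

For (c), part (iv) of the Proposition allows us to pass to the limit process. Adding $\sum_{j\le N}\mu_jg_j^2$ to $y$ multiplies its intensity by a constant and leaves the other marks independent. Therefore $p_N$ is given by Eq. (10), with $Q$ replaced by $\tilde Q=\sum_{j>N}\mu_jg_j^2$.

Set $m_1=\mathbb E\,e^{\tilde Q/2}$ and $m_2=\mathbb E\,e^{\tilde Q}$. Two applications of the Cauchy-Schwarz inequality give

$$m_1^2\le p_N\,\mathbb E\max(e^{\tilde Q},e^{\tilde Q'}),$$

$$\mathbb E\max(e^{\tilde Q},e^{\tilde Q'})=m_2+\tfrac12\mathbb E|e^{\tilde Q}-e^{\tilde Q'}|\le m_2+\sqrt{m_2^2-m_1^4}.$$

In the second line we factorized the difference as $(e^{\tilde Q/2}-e^{\tilde Q'/2})(e^{\tilde Q/2}+e^{\tilde Q'/2})$. Gaussian integration yields

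$$\frac{m_1^4}{m_2^2}=\prod_{j>N}\left[1-\frac{\mu_j^2}{(1-\mu_j)^2}\right]\ge1-s_N^2 .$$

Equation (17) follows.

### C. White noise in one dimension

#### 1. Explicit filters

In case (W), $\varphi=\sqrt{3/8}\,{\rm sech}\,x$. This gives $n=3/4$, $\sigma^2=3/16$, $\Lambda=4/5$, and $H_*=-\partial_x^2-2\,{\rm sech}^2x$.

Let $P_l$ be the Legendre polynomials. The functions $w_l={\rm sech}\,x\;P_l'(\tanh x)$ solve

$$(H_*+1)w_l=(l-1)(l+2)\,{\rm sech}^2x\;w_l .$$

Inserting them in Eq. (4) gives the modes

$$e_{l-2}=\sqrt{\frac{2l+1}{2l(l+1)}}\;{\rm sech}^2x\;P_l'(\tanh x),\qquad\mu_{l-2}=\frac2{(l-1)(l+2)},\qquad l\ge3.\tag{18}$$

The values $l=1,2$ give $f$ and $f'$ up to constant factors. The list is complete, because the substitution $\zeta=\tanh x$ maps it to the associated Legendre functions $P_l^1(\zeta)$.

Restoring $\kappa$, with $\hbar^2/2m=1$, Eq. (16) becomes

$$W^{(N)}(x)=\frac{\kappa^2}3+\frac\kappa2\,V_1(x)-\sum_{l=3}^{N+2}\frac{2l+1}{4(l-1)l(l+1)(l+2)}\,V_l(x)^2,\tag{19}$$

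$$V_l(x)=\int dz\;{\rm sech}^2(\kappa z)\,P_l'(\tanh\kappa z)\,V(x+z).$$

The only length scale is $1/\kappa$. In units of $\ell_{\rm wp}$, Eq. (5) fixes it through

$$\kappa L=\pi\sqrt5\;e^{8\kappa^3/3}.\tag{20}$$

For the length $L=200$ used in Ref. [9], this gives $1/\kappa\approx0.92$. That value lies in the interval $[0.8,1.2]$ found there numerically.

As a check, $\mathbb E\,e^Q=\prod_j(1-2\mu_j)^{-1/2}$ telescopes to $\sqrt5$, the known correction to the HL density of states [6–8]. The limiting mean number of levels below $-\kappa^2$ is therefore $\sqrt5$. This corresponds to the density $(\kappa/\pi)e^{-8\kappa^3/3}$, in agreement with the exact solution [19].

#### 2. Success probabilities

Equation (18) gives $s_N^2=\sum_{l>N+2}4/(l^2+l-4)^2$. Summing up to $l=8$ and bounding the rest by $4/(3\cdot8^3)$, we find $s_0^2<0.092$ and $s_2^2<0.014$. By Eq. (17), $p_*=p_0>0.73$ and $p_2>0.88$.

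For an upper bound, note that the integrand of Eq. (10) is at most $\min(1,e^Q/\mathbb E\,e^Q)$. Under the second weight, $g_1$ has variance $5/3$. We use the first bound for $|g_1|>1.13$ and the second otherwise, which gives

$$p_*\le\mathbb P(|g_1|>1.13)+\mathbb P\big(|g_1|\le1.13\sqrt{3/5}\big)<0.259+0.619 .$$

Altogether,

$$0.73<p_*<0.88<p_2,\qquad 1-p_N\le\frac{2}{\sqrt3\,(N+2)^{3/2}}\quad(N\ge1).\tag{21}$$

Three convolutions thus outperform every single linear low-pass filter.

#### 3. Other filters

Lorentz and Gauss kernels keep a positive distance from $f$ for all admissible widths. By Theorem 1(b), their success probability tends to zero.

For example, the Lorentzian kernel $e^{-\kappa|x|}$ has $\rho_\infty=\sqrt3\,(\pi/2-1)$. The number of cubes with spuriously deeper values then grows with the exponent $1-\rho_\infty^2\approx0.023$. This slow growth is consistent with the good performance of the filter in small samples.

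A kernel of fixed physical width has $\rho\to0$, even if it has the HL shape. The width must therefore follow the sample size according to Eq. (20).

## VI. Conclusions

### A. Perspective

The optimality of the HL filter proposed in Ref. [9] holds in a precise sense in one, two, and three dimensions. No linear low-pass filter locates the ground state with a larger limiting probability. However, the errors of the HL filter remain comparable to the level spacing, and for white noise it selects the wrong well in more than $12\%$ of large samples. The quadratic correction removes these errors, and it gives the exact number of lowest states in individual samples with probability tending to one.

### B. Strategies

(i) If only one convolution is affordable, use the HL kernel, with its width fixed by Eq. (5).

(ii) If the order or the energies of the lowest states matter, correct the HL minima by Eq. (16).

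(iii) Choose the number of kernels from Eq. (17), or from Eq. (21) for white noise.

### C. Outlook

Our statements are asymptotic, and $u$ grows only as $\sqrt{\ln L}$. For the samples of Ref. [9], $u\approx2.6$. We have not quantified the corrections at such sizes, and we have performed no simulations.

The constant $a_0$ in case (S) is not explicit. Strictly white noise in two and three dimensions requires renormalization and is not covered. Finally, Theorem 1 applies to the LLT only in its linearized, Lorentzian form.

## Appendix A: Optimal well

We show that every maximizing sequence in Eq. (2) approaches the orbit $\{\pm\varphi(\cdot-x)\}$ in $H^1$, and that $\mu_1<1/2$.

Let $F_a(w)=\|\varrho*w^2\|^2$ on the unit sphere of $H^1$. At a maximizer, its second variation in a direction $w\perp\varphi$ is $-2\mathcal H(w)$, where

$$\mathcal H(w)=\sigma\,(w,(\sigma-A)w)_+-2\|Dw\|^2\ge0 .\tag{A1}$$

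**Zero correlation length.** For $\varrho=\delta$ and $d\le3$, we use three known results [20]:

- Maximizing sequences are precompact up to translations.
- The positive decaying solution $q=\varphi/\sigma$ of $-\nabla^2q+q=q^3$ is unique up to translations.
- The kernel of $L_+=-\nabla^2+1-3q^2$ is spanned by the $\partial_iq$.

Here $\mathcal H(w)=\sigma^2\langle w,L_+w\rangle$. Since $L_+\varphi=-2(1-\nabla^2)\varphi$, a null vector of $\mathcal H$ on $\varphi^\perp$ belongs to the kernel of $L_+$. The form $\mathcal H$ is a compact perturbation of $\sigma^2\|w\|_+^2$. It is therefore coercive transversally to the orbit.

**Small correlation length.** Multiplication maps $H^1\times H^1$ boundedly into $H^{1/4}$, and $\|\varrho*h-h\|\le Ca^{1/4}\|h\|_{H^{1/4}}$. Hence $F_a\to F_0$ uniformly on the sphere, together with its first two derivatives. For small $a$, all near-maximizers of $F_a$ thus lie close to the orbit of the maximizer $\varphi_0$ of $F_0$.

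By choosing the nearest point of that orbit, we can move each near-maximizer into the slice $(w,\partial_i\varphi_0)_+=0$. In a fixed chart of this slice around $\varphi_0$, the function $F_0$ is uniformly concave, and so is $F_a$ for small $a$. This gives a unique maximizer $\varphi$ and the convergence of maximizing sequences.

The slice has codimension $d$, so $\ker\mathcal H$ is spanned by the $\partial_i\varphi$. Because $|\varphi|$ is also a maximizer, we may take $\varphi>0$. As an eigenfunction of $H_*$ at energy $-1$, it is smooth and decays exponentially with all its derivatives.

**Spectrum of $K$.** As quadratic forms, $\sigma-A=\sigma(H_*+1)$, and $\varphi$ is the ground state of $H_*$. The compact operator $A$ therefore satisfies $A\le\sigma-c$ on $\varphi^\perp$.

Let $G$ be the kernel of $(1-\nabla^2)^{-1}$. The squared Hilbert-Schmidt norm of $D$ is

$$\iint G(x-x')\,(\varrho*\varrho)(x-x')\,\varphi(x)\varphi(x')\,dx\,dx'\le C\|\varphi\|^2 .\tag{A2}$$

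Thus $K$ has finite trace. Its rank is infinite because $D$ is injective, and $D^*f=\sigma\varphi$ gives $Kf=0$.

By Eq. (A1), $K\le1/2$, with equality exactly on the image of $\ker\mathcal H$ under $D$. This image is spanned by $D\partial_i\varphi=\sigma\,\partial_if/2$. Hence $\mu_1<1/2$.

## Appendix B: Structure of deep fluctuations

### 1. Gaussian bounds

For a bounded centered Gaussian process $\mathcal G$ with variances at most $v$, the Borell-TIS inequality [21] states

$$\mathbb P(\sup\mathcal G>\mathbb E\sup\mathcal G+r)\le e^{-r^2/2v}.\tag{B1}$$

We also use Dudley's bound [21]. Suppose a centered Gaussian field on a cube of side at most $CR$ has standard deviation at most $b$, and increments with standard deviation at most $b|z-z'|^\alpha$. Then its mean supremum is at most $C_\alpha b\sqrt{\ln R}$. On a unit cube it is at most $C_\alpha b$.

Define

$$[\xi]=\sup\big\{|\xi(\varrho*w^2)|:\ w\in H^1_0((-10R,10R)^d),\ \|w\|_+=1\big\}.$$

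Then $\mathbb E[\xi]\le C\sqrt{\ln R}$. In case (S), this follows by bounding $[\xi]$ by the local supremum of $|\varrho*\xi|$. In case (W), write $\xi=\mathcal B'$ with a Brownian motion $\mathcal B$. A partition of unity on the unit scale and integration by parts give

$$[\xi]\le C\max_{|i|\le11R}\,\sup_{|x-i|\le1}|\mathcal B(x)-\mathcal B(i)|,$$

and the bound follows.

All mean suprema below are therefore $o(u)$. By Eq. (5), an event of probability $e^{-(1+c)u^2/2}$ per cube w.h.p. occurs nowhere within $20R$ of the sample. In particular, $|X|\le2u$ there w.h.p.

### 2. High points

Fix a small $\theta>0$, and then $\delta>0$ much smaller than $\theta^2$. Call $x$ *high* if $X(x)\ge(1-\delta)u$. Put $\eta_x=\xi(\cdot+x)-X(x)f_R$. W.h.p., every high point within $20R$ of the sample satisfies

$$X(x)\le(1+\delta)u,\qquad[\eta_x]\le\theta u .\tag{B2}$$

The first bound follows directly from Eq. (B1). For the second, apply Eq. (B1) to the process

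$$(1-\delta)X(x)\pm\theta\sigma^{-2}\eta_x(\varrho*w^2),$$

with $x$ in a unit cube. Its two terms are independent, so its variance is at most $v=(1-\delta)^2+\theta^2/\sigma^2>1$. A violation of the second bound pushes the process above $vu$, which has probability at most $e^{-vu^2/2+o(u^2)}$.

W.h.p. no high point lies within $20R$ of the boundary. Indeed, that layer has volume $e^{(1-1/d)u^2/2+o(u^2)}$, and $(1-\delta)^2>1-1/d$.

Let $r(z)=\langle f_R(\cdot-z),f_R\rangle$. For $|z|\le9R$,

$$X(x+z)=X(x)\,r(z)+\eta_x\big(f_R(\cdot-z)\big).$$

The last term and its first two derivatives are bounded by $C[\eta_x]$. There is a fixed $r_0$ such that $r$ is uniformly concave for $|z|\le r_0$, and $r\le1-c$ outside this region.

Under Eq. (B2), $X(x+z)$ is thus strictly concave for $|z|\le r_0$. It is not high for $r_0\le|z|\le9R$. Consequently, every high point lies within $r_0$ of a high well, and high wells are more than $9R$ apart.

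### 3. Regions without high wells

We claim that, for some $\delta'>0$ and w.h.p.,

$$\langle w,(H+1)w\rangle\ge\delta'\|w\|_+^2\tag{B3}$$

whenever $w$ is supported in a cube of side $R$ at distance at least $R$ from all high wells. The cubes are taken from a fixed covering of $\Omega$ with bounded overlap. A related separation of profiles by Gaussian concentration appears in Ref. [12].

Let $\|w\|_+=1$ and $\beta=\delta/8$. If $w$ is at distance at least $\beta$ from the orbit of $\varphi$, Appendix A gives $\|\varrho*w^2\|\le(1-c_\beta)\sigma$. By Eq. (B1), w.h.p.

$$\xi(\varrho*w^2)\le(1-c_\beta/2)\,\sigma u$$

for all such $w$ in all cubes.

Otherwise, $w$ is within $\beta$ of some $\pm\varphi(\cdot-x)$, and $x$ lies at bounded distance from the cube. Equation (2) implies $\|\varrho*(ww')\|\le\sigma\|w\|_+\|w'\|_+$, so

$$\|\varrho*w^2-\sigma f_R(\cdot-x)\|\le3\sigma\beta .$$

By Eq. (B1), w.h.p. $\xi(\varrho*w^2)\le\sigma X(x)+4\sigma\beta u$ for all such pairs $(w,x)$. Since $x$ is not high, the right side is at most $(1-\delta/2)\sigma u$.

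As $\varepsilon\sigma u=1$, Eq. (B3) holds with $\delta'=\min(c_\beta,\delta)/2$.

## Appendix C: Energies of the wells

### 1. A single well

Center a high well at the origin, assume Eq. (B2), and let $U=(-4R,4R)^d$. On $H_0^1(U)$, let $A_R$ and $B$ be the operators of the forms $\langle f_R,\varrho*w^2\rangle$ and $\eta(\varrho*w^2)$. Then

$$\langle w,(H+1)w\rangle=\big(w,[1-\varepsilon(tA_R+B)]w\big)_+ .\tag{C1}$$

Let $P$ project onto the complement of $\varphi_R$ in $H^1_0(U)$. Appendix A and the relation $\eta(f_R)=0$ give

$$(\varphi_R,(tA_R+B)\varphi_R)_+=t\sigma_R,\qquad\|PA_R\varphi_R\|_+=O(e^{-cR}),\qquad PA_RP\le\sigma_R-c .$$

Put $\omega=(1+[\eta]+|t-u|)/u=O(\theta)$. The largest eigenvalue $M$ of $tA_R+B$ obeys the Schur-complement equation

$$M=t\sigma_R+\big(v,[M-P(tA_R+B)P]^{-1}v\big)_+,\qquad v=P(tA_R+B)\varphi_R .$$

Since $0\le M-t\sigma_R\le\|v\|_+=O(\omega u)$, the operator in square brackets equals $u(\sigma_R-PA_RP)$ up to a relative error $O(\omega)$. Hence

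$$\varepsilon M-1=u^{-2}\,[\,y+(1+O(\omega))Q_R\,]+O(e^{-cR}),\tag{C2}$$

where

$$Q_R=\sigma_R^{-1}\big(PB\varphi_R,(\sigma_R-PA_RP)^{-1}PB\varphi_R\big)_+ .$$

The corresponding unit eigenvector is $\hat w=\varphi_R+O(\omega)$. On its complement, the form (C1) is at least $c\|w\|_+^2$. The second Dirichlet level in $U$ therefore lies above $-1+c$.

Now eliminate this complement from the form of $H-E$, for small $|E+1|$. What remains is the scalar

$$1-\varepsilon M-(E+1)\|\hat w\|^2+O\big((E+1)^2\big).$$

It vanishes at the lowest Dirichlet level $\mathcal E$ in $U$. Using $1-\varepsilon M=O(\omega)$ and $\|\hat w\|^2=n+O(\omega)$, we obtain

$$\mathcal E+1=-(1+O(\omega))\,\Delta\,[\,y+(1+O(\omega))Q_R\,]+O(e^{-cR}).\tag{C3}$$

The same elimination shows that the local ground state is $\psi_0+O(\omega)$ in $L^2$.

### 2. The whole sample

The cubes $U$ of different high wells are disjoint and lie in $\Omega$. Order their ground energies as $\mathcal E_1\le\mathcal E_2\le\dots$. The min-max principle gives $E_j\le\mathcal E_j$.

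For a lower bound, choose a smooth partition $\sum_i\chi_i^2=1$ with $\sum_i|\nabla\chi_i|^2\le CR^{-2}$. Each high well receives one function, supported in its cube and equal to one within $3R$ of its center. The remaining functions are supported in cubes to which Eq. (B3) applies. The localization formula

$$\langle w,Hw\rangle=\sum_i\langle\chi_iw,H\chi_iw\rangle-\sum_i\|w\nabla\chi_i\|^2$$

and the min-max principle then yield

$$\min(\mathcal E_j,-1+c)-CR^{-2}\le E_j\le\mathcal E_j .\tag{C4}$$

The error $R^{-2}=u^{-8}$ is negligible compared to $\Delta$.

Let $\psi^{(i)}$ be the local ground states, and let $\Pi_j$ project onto $\Psi_1,\dots,\Psi_j$. Expansion in the eigenbasis of $H$ gives

$$(E_{j+1}-E_j)\sum_{i\le j}\|(1-\Pi_j)\psi^{(i)}\|^2\le\sum_{i\le j}(\mathcal E_i-E_i).\tag{C5}$$

## Appendix D: Poisson limit

### 1. Distribution of a single well

The field $X$ is smooth and stationary, and $\nabla X$ has a nondegenerate Gaussian law. We may therefore apply the weighted Kac-Rice formula [22]. It counts critical points by conditioning on $\nabla X=0$ and weighting with the modulus of the Hessian determinant.

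Conditioned on $X=t$ and $\nabla X=0$, the noise is $tf_R+\eta$. Here $\eta=\Pi^\perp_R\xi$, where $\Pi^\perp_R$ projects off $f_R$ and $\nabla f_R$. The Hessian is $-t\Lambda_R+Z$, where $\Lambda_R\to\Lambda$ and $Z_{ij}=\eta(\partial_i\partial_jf_R)$. With Eq. (5), every measurable $\Phi\ge0$ satisfies

$$\mathbb E\sum_{\rm wells}\Phi(y,\eta)=(1+o(1))\int dy\;e^{-y-y^2/2u^2}\;\mathbb E[\Phi(y,\eta)\,\mathcal J],\tag{D1}$$

$$\mathcal J=\frac{\det(t\Lambda_R-Z)}{u^d\det\Lambda_R}\,\mathbf 1_{t\Lambda_R-Z>0}.$$

For fixed $y$ we have $\mathcal J\to1$, and in general

$$e^{-y^2/2u^2}\mathcal J\le C(1+|Z|)^d .$$

The Cauchy-Schwarz inequality now proves part (iii) of the Proposition.

### 2. Convergence of the marks

Let $D_Rw=\varrho*(\varphi_Rw)$. Under the law of $\eta$ in Eq. (D1), we have $Q_R=\|T_R\xi\|_+^2$, where

$$T_R=\sigma_R^{-1/2}(\sigma_R-PA_RP)^{-1/2}P\,D_R^*\,\Pi_R^\perp .$$

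By Eq. (A2), $D_R\to D$ in the Hilbert-Schmidt norm. The projector $\Pi_R^\perp$ converges in norm. The remaining factor is uniformly bounded and converges strongly.

Thus $T_R\to T$ in the Hilbert-Schmidt norm, and Eq. (4) gives $T^*T=\sum_j\mu_j|e_j\rangle\langle e_j|$.

Since $Tf=0$, the mark $Q$ of Eq. (8) satisfies $\sqrt Q=\|T\eta\|_+ +O(|t|e^{-cR})$. Hence $Q_R-Q\to0$ in probability for bounded $y$. The linear marks are jointly Gaussian, and their covariances converge to those stated in parts (i) and (ii).

Because $\mu_1<1/2$, there is a $\beta_0>1$ for which

$$\mathbb E\,e^{\beta_0Q_R}=\det(1-2\beta_0T_R^*T_R)^{-1/2}$$

stays bounded. The same holds with $\|T\eta\|_+^2$ in place of $Q_R$.

Fix $1<\beta_1<\beta_0$. By Eq. (D1), the mean number of wells with $y<-k'$ and $y+\beta_1Q_R\ge-k$ is at most

$$Ce^{k}\;\mathbb E\Big[(1+|Z|)^d\,e^{\beta_1Q_R}\,\mathbf 1_{\beta_1Q_R\ge k'-k}\Big].\tag{D2}$$

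By Hölder's inequality, this tends to zero as $k'\to\infty$, uniformly for large $u$. The same estimate for $\|T\eta\|_+^2$, together with $|X|\le2u$, proves part (iv).

### 3. Independence of the wells

Poisson limits for unmarked high maxima are well known; see Ref. [23] for a recent treatment. We include the marks by a block argument.

Retain the wells with $y\ge-k$ that satisfy Eq. (B2). By Eq. (D1), the mean number discarded tends to zero. Replace $Q$ by $Q_R$, and cut each $e_j$ off at distance $R$. By part (iii), this changes every mark by $o_P(1)$. The selection and the marks now depend only on the noise within $11R$ of the well.

Divide $\Omega$ into blocks of side $R^2$, separated by corridors of width $30R$. Different blocks are independent. The mean number of retained wells outside complete blocks tends to zero.

By Appendix B, retained wells are more than $9R$ apart, and the field $X$ is independent over such distances. The mean number of pairs that share a block is therefore at most

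$$C\,(L/R^2)^d\,(R^{2d}/L^d)^2\to0 .$$

We thus have a superposition of independent, individually negligible point processes. Multiple points have vanishing total probability, and the total intensity converges by Eq. (D1). The superposition therefore converges to the Poisson process with this intensity. Together with Appendix B, this proves parts (i) and (ii).

### 4. Identification of the levels

Choose $\theta$ so small that the factor $1+O(\omega)$ multiplying $Q_R$ in Eq. (C3) is below $\beta_1$. Fix $j$. For large $k$, with probability arbitrarily close to one, at least $j+1$ wells have $y\ge-k$.

At every well with bounded $y$, part (iii) gives $\omega=o_P(1)$. Equation (C3) then becomes

$$\mathcal E=-1-\Delta\,[\,y+Q+o_P(1)\,].$$

By Eqs. (C3) and (D2), wells with $y<-k'$ contribute none of the lowest $j+1$ local energies, except with a probability that vanishes as $k'\to\infty$. By part (iv), they also contribute none of the largest $j+1$ values of $y+Q$.

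The limiting values of $y+Q$ are almost surely distinct, so the two orderings agree w.h.p. Equation (C4) now gives the energies in Eq. (9).

The gaps between these levels are of order $\Delta$, while the right side of Eq. (C5) is $O(u^{-8})$. Applying Eq. (C5) for $j$ and $j-1$ gives $\|\Psi_j-\psi^{(j)}\|=o_P(1)$, for a suitable sign of $\Psi_j$. This proves part (v).
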